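# An exact local theorem for the periods of infinite-dimensional Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pestov's Local Theorem says that a Banach–Lie algebra is enlargeable if it contains a dense directed union of uniformly enlargeable closed subalgebras. We replace this criterion by an identity: every period of the algebra is itself a period of every sufficiently dense closed subalgebra. We prove the identity for locally exponential Lie algebras and subalgebras stable under the local group law. It yields versions of Pestov's theorem free of the uniform smoothness assumptions in Goldbring's work on a problem of Neeb. We also construct a non-enlargeable Banach–Lie algebra whose $n$-generated closed subalgebras are uniformly enlargeable for each $n$.

## 1. Introduction

Lie algebras are real, Hausdorff and locally convex, and need not be complete. A Lie algebra $\mathfrak g$ is *locally exponential* if it is the Lie algebra of a smooth local group law $*$, defined near $0\in\mathfrak g$, with $sx*tx=(s+t)x$. It is *BCH* if $*$ is the sum of the Baker–Campbell–Hausdorff series near $0$. Banach–Lie algebras are BCH.

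We call $\mathfrak g$ *enlargeable* if it is the Lie algebra of a Lie group whose exponential function is a local diffeomorphism at $0$. For enlargeable $\mathfrak g,\mathfrak h$, we write $G,H$ for the connected, simply connected such groups. The centre of $\mathfrak g$ is $\mathfrak z(\mathfrak g)$, and $D\mathfrak g=\overline{[\mathfrak g,\mathfrak g]}$.

### Previous results

**Local Theorem** (Pestov [P, 3.4]). *Let $\mathfrak g$ be a Banach–Lie algebra and $\mathcal H$ a directed family of closed enlargeable subalgebras with dense union. Suppose there is a $0$-neighbourhood $V$ such that $\exp_H$ is injective on $V\cap\mathfrak h$ for every $\mathfrak h\in\mathcal H$. Then $\mathfrak g$ is enlargeable.*

Pestov deduced that a Banach–Lie algebra with a dense locally finite or locally solvable subalgebra is enlargeable. Beltiţă [B] gave a proof of the theorem without nonstandard analysis.

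The obstruction to enlargeability is the *period group* $\Pi(\mathfrak g)\subseteq\mathfrak z(\mathfrak g)$, which is discrete exactly when $\mathfrak g$ is enlargeable. See [EK, GN1] for Banach–Lie algebras and [N2, GN2] for the locally exponential case. Section 3 gives the definition we use.

Neeb [N2, Problem VI.6] asked for an extension of Pestov's theorem to locally exponential Lie algebras. The best result I know is Goldbring's [Go, Theorem 5.16 and Corollaries 5.17–5.18]. It needs two kinds of additional hypothesis:

- a compatibility condition on the local group laws of the subalgebras;
- uniformity assumptions on $*$, which hold if $*$ is "strongly smooth" or if $\mathfrak g$ is a complete (HM)-space.

### New results

A family $\mathcal H$ of subalgebras *approximates* $\mathfrak g$ if, given finitely many nonempty open subsets of $\mathfrak g$, some member of $\mathcal H$ meets them all. Directed families with dense union have this property.

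A family of closed subalgebras is *saturated* if there is a $0$-neighbourhood $U$ such that $x*y\in\mathfrak h$ whenever $\mathfrak h\in\mathcal H$ and $x,y\in U\cap\mathfrak h$. In a Banach or BCH Lie algebra, the family of all closed subalgebras is saturated.

**Theorem A (exact local theorem).** *Let $\mathfrak g$ be locally exponential and $\mathcal H$ a saturated family of closed subalgebras.*

1. *For each $z\in\Pi(\mathfrak g)$ there are finitely many nonempty open subsets of $\mathfrak g$ such that every $\mathfrak h\in\mathcal H$ meeting them all contains $z$ and satisfies $z\in\Pi(\mathfrak h)$.*
2. *If $\mathcal H$ approximates $\mathfrak g$, then*
$$\Pi(\mathfrak g)=\bigcup_{\mathfrak h\in\mathcal H}\bigl(\Pi(\mathfrak h)\cap\mathfrak z(\mathfrak g)\bigr).$$

No closure is taken in this formula, and none of the algebras is assumed enlargeable.

**Theorem B.** *Let $\mathfrak g$ be locally exponential and $\mathcal H$ an approximating family of closed enlargeable subalgebras. Let $V$ be a symmetric $0$-neighbourhood such that $\exp_H$ is injective on $V\cap\mathfrak h$ for all $\mathfrak h\in\mathcal H$. Assume one of the following.*

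- *(a) $\mathfrak g$ is BCH, or more generally $D^n\mathfrak g$ is BCH for some $n\ge0$.*
- *(b) Each $\mathfrak h\in\mathcal H$ is a Banach space in the induced topology.*
- *(c) $V$ lies in the neighbourhood $W$ fixed in Section 3, and each $\exp_H(V\cap\mathfrak h)$ is open in $H$.*
- *(d) $\mathcal H$ is saturated.*

*Then $\Pi(\mathfrak g)\cap2V=\{0\}$, and $\mathfrak g$ is enlargeable.*

No case needs uniform smoothness. Cases (a) and (b) need no compatibility condition either, and each contains Pestov's theorem. Case (c) gives a criterion for all locally exponential Lie algebras. That criterion is also necessary, as one sees by taking $\mathcal H=\{\mathfrak g\}$.

**Corollary C.** *Let $\mathfrak g$ be locally exponential.*

1. *If finite-dimensional subalgebras approximate $\mathfrak g$, for instance if $\mathfrak g$ has a dense locally finite subalgebra, then $\Pi(\mathfrak g)=0$ and $\mathfrak g$ is enlargeable. The same holds if $\mathfrak g$ is BCH and solvable subalgebras approximate it.*
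2. *Suppose $\Pi(\mathfrak g)$ is finitely generated. If a saturated family of enlargeable subalgebras approximates $\mathfrak g$, then $\mathfrak g$ is enlargeable. No common neighbourhood $V$ is needed.*

Part 2 applies to every Banach–Lie algebra whose adjoint group has finitely generated $\pi_2$. In general the common neighbourhood cannot be omitted. Nor does it suffice to test it on subalgebras with a bounded number of generators:

**Theorem D.** *There are a separable, non-enlargeable Banach–Lie algebra $\mathfrak g$ and numbers $r_n>0$ with the following property. Every closed subalgebra $\mathfrak h$ topologically generated by $n$ elements is enlargeable, and $\exp_H$ is injective on $\{x\in\mathfrak h:\|x\|<r_n\}$.*

To my knowledge, Theorems A and D and Corollary C(2) are new already for Banach–Lie algebras. I do not know whether Theorem B holds for every locally exponential Lie algebra when none of (a)–(d) is assumed.

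The word construction below is Mal'cev's [M]. Its connection with periods appears in [EK] and, for Lie algebroids, in [FM]. Theorem A is related in spirit to Glöckner's density theorems for homotopy groups [Gl], which we do not use.

## 2. Perturbing relations in a local group

Let $W$ be an open symmetric identity neighbourhood in a topological local group. Take it so small that products of at most six elements of $W$ are defined and independent of bracketing. A *local subgroup* is a set $S\subseteq W$ with $1\in S=S^{-1}$ and $SS\cap W\subseteq S$.

A *word* over $S$ is a nonempty finite sequence in $S$. A *move* replaces adjacent letters $x,y$ by $xy$, or conversely, provided that $x,y,xy\in S$. Moves generate an equivalence relation $\sim_S$. Its classes form a group $\Gamma(S)$ under concatenation.

Fix a net $(S_\alpha)$ of local subgroups such that every $x\in W$ is the limit of a net $x_\alpha\in S_\alpha$. We suppress the index $\alpha$ on elements. Assertions about nets are meant to hold eventually.

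A *perturbation* of a word $w=(x_1,\dots,x_n)$ over $W$ is a net of words $(y_1,\dots,y_n)$ over $S_\alpha$ of the form
$$y_j=a_{j-1}^{-1}x_ja_j,\qquad a_0=1,\qquad a_j\to1 .$$
Its *end* is the net $a_n$.

**Lemma 2.1.** *Suppose $w\sim_Ww'$ and $p$ is a perturbation of $w$. Then $w'$ has a perturbation $p'$ with the same end such that $p\sim_{S_\alpha}p'$ eventually.*

*Proof.* By induction it suffices to treat one move.

Suppose the move contracts $x_j,x_{j+1}$. Then
$$y_jy_{j+1}=a_{j-1}^{-1}(x_jx_{j+1})a_{j+1}\longrightarrow x_jx_{j+1}\in W .$$
This product eventually lies in $W$, and hence in $S_\alpha$. Contract $y_j,y_{j+1}$ and delete $a_j$.

Suppose the move expands $x_j$ into $x',x''$. Choose $y'\in S_\alpha$ converging to $x'$, and put
$$b=(x')^{-1}a_{j-1}y',\qquad y''=(y')^{-1}y_j .$$
Then $b\to1$ and $y''\to x''\in W$, so $y''\in S_\alpha$ eventually. Moreover,
$$y'=a_{j-1}^{-1}x'b,\qquad y''=b^{-1}x''a_j,\qquad y'y''=y_j .$$
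Expand $y_j$ into $y',y''$ and insert $b$ between $a_{j-1}$ and $a_j$.

Neither operation changes the end. ∎

## 3. The period group

Let $\mathfrak g$ be locally exponential. Fix an open convex symmetric $0$-neighbourhood $U$ on which products of at most six factors are defined and associative. After shrinking $U$, we have the following standard facts [N2, §IV.2; GN2, Chapter 8].

**(L1)** Each $\operatorname{ad}x$ generates a smooth one-parameter group $e^{t\operatorname{ad}x}$ of automorphisms of $\mathfrak g$. For $x,y\in U$,
$$e^{\operatorname{ad}(x*y)}=e^{\operatorname{ad}x}e^{\operatorname{ad}y},\qquad x*y*(-x)=e^{\operatorname{ad}x}y .$$

**(L2)** The left Maurer–Cartan form at $x\in U$ is the linear homeomorphism
$$\kappa(x)=\int_0^1e^{-s\operatorname{ad}x}\,ds .$$
A smooth curve $\mu$ in $U$ is determined by one value and its logarithmic derivative $\kappa(\mu)\mu'$. The curve $t\mapsto x*ty$ has logarithmic derivative $y$.

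Solutions of $\gamma'=[x,\gamma]$ are determined by their initial values, because $e^{-t\operatorname{ad}x}\gamma(t)$ is constant. Hence $\kappa$, and with it the germ of $*$, depends only on $\mathfrak g$.

Fix an open convex symmetric $0$-neighbourhood $W$ with $W+W\subseteq U$ and $W*W\subseteq U$.

Given a saturated family, we may shrink $U$ so that products of at most six elements of $U\cap\mathfrak h$ lie in $\mathfrak h$, for all members simultaneously. Each member is then locally exponential, and this section applies to it with $U\cap\mathfrak h$ and $W\cap\mathfrak h$. We call such $U,W$ *adapted* to the family.

**Lemma 3.1.** *Let $x,y\in W$.*

1. *If $[x,y]=0$, then $x*y=x+y$.*
2. *If $e^{\operatorname{ad}x}=e^{\operatorname{ad}y}$, then $y-x\in\mathfrak z(\mathfrak g)$.*

*Proof.* In case 1, the curve $x+ty$ has logarithmic derivative $y$, so it equals $x*ty$.

For 2, use the identity $\kappa(x)\operatorname{ad}x=1-e^{-\operatorname{ad}x}$. Applying it to $y$ gives $[x,y]=0$. Thus $u=y-x=(-x)*y$ lies in $U$ and satisfies $e^{\operatorname{ad}u}=1$. The same identity for $u$ gives $\operatorname{ad}u=0$. ∎

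An *exponential* on $\mathfrak g$ is a map $e$ from $\mathfrak g$ to an abstract group such that each $t\mapsto e(tx)$ is a homomorphism and $e(x*y)=e(x)e(y)$ near $0$. An example is $x\mapsto e^{\operatorname{ad}x}$. An exponential is determined by its germ at $0$. By Lemma 3.1, it satisfies $e(x+y)=e(x)e(y)$ whenever $[x,y]=0$. Therefore
$$\Pi(\mathfrak g):=\{z\in\mathfrak z(\mathfrak g):e(z)=1\text{ for every exponential }e\}$$
is an additive group. Proposition 3.5 identifies it with the classical period group of a Banach–Lie algebra.

**Lemma 3.2.** *Every local homomorphism $e_0$ from $(\mathfrak g,*)$ to a group agrees near $0$ with an exponential. Every exponential satisfies $e(x*y)=e(x)e(y)$ for all $x,y\in W$.*

*Proof.* Choose a convex symmetric $0$-neighbourhood $B\subseteq W$ on which $e_0$ is multiplicative. Put $e(x)=e_0(x/n)^n$, where $x/n\in B$. This is independent of $n$ and defines an exponential.

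For a path $\gamma$ in $U$, choose a partition $(t_j)$ such that $(-\gamma(s))*\gamma(t)\in B$ whenever $s,t$ lie in one subinterval. Put
$$P(\gamma)=\prod_je_0\bigl((-\gamma(t_{j-1}))*\gamma(t_j)\bigr).$$
Refinement does not change this product. Subdividing a homotopy into small squares shows that it is invariant under homotopies with fixed endpoints. Since $U$ is convex, it depends only on the endpoints.

The segment from $0$ to $x*y$ gives $e(x*y)$. The segment from $0$ to $x$, followed by $t\mapsto x*ty$, gives $e(x)e(y)$. ∎

**Lemma 3.3.** *Let $\mathfrak h\subseteq\mathfrak g$ be a closed enlargeable subalgebra.*

1. *For $v\in\mathfrak h$, the automorphism $e^{\operatorname{ad}v}$ preserves $\mathfrak h$.*
2. *If $x,y\in W\cap\mathfrak h$ and $x*ty\in\mathfrak h$ for $0\le t\le\tau\le1$, then $\exp_H(x*\tau y)=\exp_H(x)\exp_H(\tau y)$. The hypothesis holds with $\tau=1$ for $x,y$ near $0$ in $\mathfrak h$.*
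3. *Every exponential $e$ on $\mathfrak g$ satisfies $e|_{\mathfrak h}=\rho\circ\exp_H$ for a homomorphism $\rho$ defined on $H$.*

*Proof.* Uniqueness for $\gamma'=[v,\gamma]$ gives $\operatorname{Ad}(\exp_Htv)=e^{t\operatorname{ad}v}|_{\mathfrak h}$. This proves 1.

The logarithmic derivative of $\exp_H$ at $v$ is $\int_0^1\operatorname{Ad}(\exp_H(-sv))\,ds$ [N2, §II.5]. Hence, for a curve $\mu$ in $U\cap\mathfrak h$, the curves $\mu$ and $\exp_H\circ\mu$ have the same logarithmic derivative. Taking $\mu(t)=x*ty$ proves the first assertion of 2. For small $x,y$, taking $\mu(t)=\log_H(\exp_Hx\exp_Hty)$ shows that $\mu(t)=x*ty$. This proves the second assertion.

Thus $\exp_Hv\mapsto e(v)$ is a local homomorphism on $H$. It extends to $H$ by simple connectivity, which gives 3. ∎

The map sending $x\in W$ to the class of the word $(x)$ extends to an exponential $e_W:\mathfrak g\to\Gamma(W)$. By Lemma 3.2, every exponential factors through $e_W$. So for central $z$ with $z/n\in W$,
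$$z\in\Pi(\mathfrak g)\iff e_W(z)=1\iff(\underbrace{z/n,\dots,z/n}_{n})\sim_W(0).\tag{1}$$

We next verify the usual enlargeability criterion for our definition.

**Proposition 3.4.** *$\mathfrak g$ is enlargeable if and only if $\Pi(\mathfrak g)$ is discrete. In that case $\Pi(\mathfrak g)=\{z\in\mathfrak z(\mathfrak g):\exp_Gz=1\}$.*

*Proof.* Suppose $G$ exists. By Lemma 3.3, $\exp_G$ is an exponential through which all others factor. This gives the formula, and hence discreteness.

Conversely, suppose $x,y\in W$ and $e_W(x)=e_W(y)$. Then $e^{\operatorname{ad}x}=e^{\operatorname{ad}y}$, so $y-x$ is central, and $y-x\in\Pi(\mathfrak g)$ by (1). If $\Pi(\mathfrak g)$ is discrete, $e_W$ is therefore injective near $0$.

A group generated by an embedded connected local Lie group has a Lie group structure extending that local structure near the identity [N2, Theorem II.2.1]. So $\Gamma(W)$ is a Lie group with Lie algebra $\mathfrak g$. Its exponential function is $e_W$, which is a local diffeomorphism at $0$. ∎

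**Proposition 3.5.** *For a Banach–Lie algebra, $\Pi(\mathfrak g)$ is the period group of [GN1]. In particular it is a quotient of $\pi_2(Q)$, where $Q$ is the simply connected group of $\mathfrak q=\mathfrak g/\mathfrak z(\mathfrak g)$.*

*Proof.* We recall the construction in [GN1]. Write $\bar x$ for the image of $x$ in $\mathfrak q$. The Banach–Lie algebra
$$\widehat{\mathfrak g}=\{(\gamma,x)\in C([0,1],\mathfrak q)\times\mathfrak g:\gamma(0)=0,\ \gamma(1)=\bar x\}$$
has a simply connected group $\widehat G$, which is a central extension of the based path group of $Q$ by $\mathfrak z(\mathfrak g)$. The ideal $\{(\gamma,0)\}$ integrates to a homomorphism from the universal cover of the based loop group $\Omega Q$ onto a normal subgroup $R\subseteq\widehat G$. The period homomorphism is its restriction to $\pi_1(\Omega Q)=\pi_2(Q)$. Its image is thus $R\cap\mathfrak z(\mathfrak g)$.

The map $x\mapsto\exp_{\widehat G}(t\mapsto t\bar x,\,x)R$ is an exponential on $\mathfrak g$. Its kernel on $\mathfrak z(\mathfrak g)$ is $R\cap\mathfrak z(\mathfrak g)$. Conversely, an exponential $e$ on $\mathfrak g$ gives the exponential $(\gamma,x)\mapsto e(x)$ on $\widehat{\mathfrak g}$. The resulting homomorphism on $\widehat G$ kills $R$. Hence $\Pi(\mathfrak g)=R\cap\mathfrak z(\mathfrak g)$. ∎

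## 4. Proof of Theorem A

Choose $U,W$ adapted to $\mathcal H$. We prove part 2 first. An exponential on $\mathfrak g$ restricts to one on each $\mathfrak h\in\mathcal H$, which gives the inclusion $\supseteq$.

For the other inclusion, consider pairs $\alpha=(F,B)$, where $F\subseteq\mathfrak g$ is finite and $B$ is an open $0$-neighbourhood. Direct them by enlarging $F$ and shrinking $B$. Choose $\mathfrak h_\alpha\in\mathcal H$ meeting $x+B$ for every $x\in F$. The local subgroups $S_\alpha=W\cap\mathfrak h_\alpha$ satisfy the assumption of Section 2.

Let $z\in\Pi(\mathfrak g)$, and choose $n$ with $x=z/n\in W$. Take a net $y\in S_\alpha$ converging to $x$, and put $u=y-x$, so that $u\to0$. Since $x$ is central, Lemma 3.1 gives, eventually,
$$\bigl(-(j-1)u\bigr)*x*(ju)=x+u=y\qquad(1\le j\le n).$$
Thus $(y,\dots,y)$ is a perturbation of $(x,\dots,x)$ with end $nu$.

By (1), $(x,\dots,x)\sim_W(0)$. A perturbation of $(0)$ with end $nu$ can only be the one-letter word $(nu)$. Lemma 2.1 therefore gives, eventually,
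$$nu\in\mathfrak h_\alpha,\qquad(y,\dots,y)\sim_{S_\alpha}(nu).$$
The first statement shows that $z=ny-nu\in\mathfrak h_\alpha$.

Let $e$ be any exponential on $\mathfrak h_\alpha$. By Lemma 3.2 it is multiplicative on $S_\alpha$, so the second statement gives
$$e(nu)=e(y)^n=e(z+nu)=e(z)e(nu).$$
Hence $e(z)=1$, and $z\in\Pi(\mathfrak h_\alpha)$. This proves part 2.

If part 1 failed for $z$, the saturated family $\{\mathfrak h\in\mathcal H:z\notin\Pi(\mathfrak h)\}$ would approximate $\mathfrak g$. That contradicts part 2. ∎

## 5. Proofs of Theorem B and Corollary C

**Proposition 5.1.** *A family $\mathcal H$ of closed subalgebras is saturated in each of the following cases.*

1. *$\mathfrak g$ is BCH.*
2. *Every member is a Banach space in the induced topology.*
3. *Every member is enlargeable, and there is a $0$-neighbourhood $V\subseteq W$ such that every $\exp_H(V\cap\mathfrak h)$ is open in $H$.*
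4. *Every member is enlargeable, and there are $0$-neighbourhoods $V'\subseteq V\subseteq W$ with $\exp_H(V'\cap\mathfrak h)^2\subseteq\exp_H(V\cap\mathfrak h)$ for every member.*

*Proof.* **Case 1.** For $x,y\in\mathfrak h$, the partial sums of the BCH series lie in the closed subspace $\mathfrak h$.

**Case 2.** For $v\in\mathfrak h$, uniqueness for $\gamma'=[v,\gamma]$ shows that $e^{t\operatorname{ad}v}|_{\mathfrak h}$ is given by the exponential series. Thus $v\mapsto\kappa(v)|_{\mathfrak h}$ is an analytic map into the bounded operators on $\mathfrak h$.

Let $v\in U\cap\mathfrak h$. By (L2), the operators $\kappa(sv)|_{\mathfrak h}$ for $0\le s\le1$ are topological embeddings. They form a norm-continuous path of injective semi-Fredholm operators starting at the identity. Their index is zero, so they are invertible.

Now let $x,y\in W\cap\mathfrak h$. The set $\{t\in[0,1]:x*ty\in\mathfrak h\}$ is closed and contains $0$. At any point $t_0$ of this set, solve
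$$\mu'=(\kappa(\mu)|_{\mathfrak h})^{-1}y,\qquad\mu(t_0)=x*t_0y$$
locally in the Banach space $\mathfrak h$. By (L2), the solution is $x*ty$. The set is therefore open as well, and $x*y\in\mathfrak h$.

**Cases 3 and 4.** Choose a convex $0$-neighbourhood $B$ with $B*B\subseteq V$. In case 4, also require $B\subseteq V'$. Let $x,y\in B\cap\mathfrak h$ and put $v(t)=x*ty$. Let $\tau\in[0,1]$ be maximal with $v([0,\tau])\subseteq\mathfrak h$, and suppose $\tau<1$.

By Lemma 3.3, $\exp_Hx\exp_H\tau y=\exp_Hv(\tau)$. Under either hypothesis, for $t$ slightly larger than $\tau$ there is $w(t)\in V\cap\mathfrak h$ with
$$\exp_Hx\exp_Hty=\exp_Hw(t).$$
Applying Lemma 3.3(3) to the exponential $e^{\operatorname{ad}}$ gives $e^{\operatorname{ad}v(t)}=e^{\operatorname{ad}w(t)}$ on $\mathfrak g$. By Lemma 3.1, $v(t)-w(t)\in\mathfrak z(\mathfrak g)$.

For these $t$ we thus have $v'\in\overline{\mathfrak h+\mathfrak z(\mathfrak g)}$, so $[v,v']=[w,v']\in\mathfrak h$. Also, $e^{-s\operatorname{ad}v}=e^{-s\operatorname{ad}w}$ preserves $\mathfrak h$. Hence the curve $s\mapsto e^{-s\operatorname{ad}v}v'$ has derivative in $\mathfrak h$ and is constant modulo $\mathfrak h$. It follows that
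$$v'\equiv\kappa(v)v'=y\equiv0\pmod{\mathfrak h}.$$
So $v$ stays in $\mathfrak h$ beyond $\tau$, a contradiction. ∎

The next lemma extends to our setting Świerczkowski's theorem [Św] that solvable Banach–Lie algebras are enlargeable.

**Lemma 5.2.** *$D\mathfrak g$ is locally exponential, and $\Pi(\mathfrak g)\subseteq\Pi(D\mathfrak g)$.*

*Proof.* The quotient map $\lambda:\mathfrak g\to\mathfrak g/D\mathfrak g$ satisfies $\lambda\kappa(x)=\lambda$. By (L2), $\lambda(x*y)=\lambda x+\lambda y$ on $W\times W$. Thus $\lambda$ is an exponential, and $\Pi(\mathfrak g)\subseteq D\mathfrak g$. The closed subspaces containing $D\mathfrak g$ also form a saturated family. Choose $U,W$ adapted to it.

Let $z\in\Pi(\mathfrak g)$. The equivalence in (1) uses finitely many letters. Together with $D\mathfrak g$, they span a closed ideal $\mathfrak n$ with $z\in\Pi(\mathfrak n)$ and $\dim\mathfrak n/D\mathfrak g<\infty$. By induction on this dimension, it suffices to prove $z\in\Pi(\mathfrak m)$ when $\mathfrak n=\mathfrak m\oplus\mathbb Rx$ and $\mathfrak m\supseteq D\mathfrak g$.

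Let $e:\mathfrak m\to\Gamma$ be an exponential. Form $\Gamma^{\mathbb R}\rtimes\mathbb R$, with translations $\tau_t$ acting by $\tau_tf\tau_t^{-1}=f(\,\cdot+t)$. For $v\in\mathfrak m$, define $E(v)\in\Gamma^{\mathbb R}$ by
$$E(v)(s)=e(e^{s\operatorname{ad}x}v).$$
Each coordinate of $E$ is an exponential on $\mathfrak m$, because the germ of $*$ is intrinsic. By Lemma 3.2, $E$ is multiplicative on $W\cap\mathfrak m$. It also satisfies $\tau_tE(v)\tau_t^{-1}=E(e^{t\operatorname{ad}x}v)$.

Every small element of $\mathfrak n$ is uniquely $v*tx$ with $v\in\mathfrak m$ and $t$ small. By (L1),
$$(v*tx)*(v'*t'x)=(v*e^{t\operatorname{ad}x}v')*((t+t')x).$$
So $v*tx\mapsto E(v)\tau_t$ is a local homomorphism. The corresponding exponential on $\mathfrak n$ restricts to $E$ on $\mathfrak m$. Therefore $E(z)=1$, and evaluation at $s=0$ gives $e(z)=1$. ∎

**Proof of Theorem B.** Let $z\in\Pi(\mathfrak g)$. We claim that some $\mathfrak h\in\mathcal H$ contains $z$ and has $\exp_Hz=1$.

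In cases (b)–(d), the family is saturated, by Proposition 5.1 or by assumption. The claim follows from Theorem A.

In case (a), put $\mathfrak d=D^n\mathfrak g$. Finite sums of values of the $n$th derived commutator polynomial are dense in $\mathfrak d$. Approximating their finitely many arguments shows that $\{\mathfrak h\cap\mathfrak d:\mathfrak h\in\mathcal H\}$ approximates $\mathfrak d$. This family is saturated because $\mathfrak d$ is BCH. Lemma 5.2 and Theorem A give $z\in\Pi(\mathfrak h\cap\mathfrak d)$ for some $\mathfrak h$. By Lemma 3.3, $\exp_H$ restricts to an exponential on $\mathfrak h\cap\mathfrak d$. This proves the claim.

If also $z\in2V$, then $z/2$ and $-z/2$ lie in $V\cap\mathfrak h$ and have the same image under $\exp_H$. Hence $z=0$. By Proposition 3.4, $\mathfrak g$ is enlargeable. ∎

**Proof of Corollary C.** The exponential function of a simply connected finite-dimensional Lie group is injective on the centre of its Lie algebra (see [EK] or [P, 2.19]). So finite-dimensional Lie algebras have zero period group. By Lemma 5.2, so do solvable locally exponential Lie algebras. Closures of solvable subalgebras are solvable. Part 1 now follows from Proposition 5.1 and Theorem A.

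For part 2, apply Theorem A(1) to finitely many generators of $\Pi(\mathfrak g)$. Some member $\mathfrak h$ meets all the resulting open sets. Then $\Pi(\mathfrak g)$ lies in the discrete group $\Pi(\mathfrak h)$. ∎

## 6. Proof of Theorem D

We use twisted current algebras. A Borsuk–Ulam type argument forces any $n$ currents to take values in a fixed abelian subalgebra on a topologically large set, and this destroys their periods.

Let $K=SU(2)$ be the group of unit quaternions, with Lie algebra $\mathfrak k=\operatorname{span}(\mathbf i,\mathbf j,\mathbf k)$. Let $\sigma$ be conjugation by $\mathbf i$. It fixes $\mathbf i$ and negates $\mathbf j$ and $\mathbf k$. Put $\mathbb T=\mathbb R/\mathbb Z$. We use four classical facts.

**(F1)** Closed subalgebras of enlargeable Banach–Lie algebras are enlargeable [EK].

**(F2)** Let $L$ be a simply connected Banach–Lie group and $\omega$ a continuous real $2$-cocycle on its Lie algebra $\mathfrak l$. Let $P_\omega$ be the group of integrals of the left-invariant form $\omega$ over smooth $2$-spheres in $L$. If the central extension $\mathbb R\oplus_\omega\mathfrak l$ is enlargeable, then $P_\omega$ is discrete. If $P_\omega$ lies in a discrete subgroup $\Lambda\subseteq\mathbb R$, then $L$ has a central Lie group extension by $\mathbb R/\Lambda$ with Lie algebra $\mathbb R\oplus_\omega\mathfrak l$ [EK, N1].

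**(F3)** For a suitable $c\ne0$, the cocycle $c\int_{\mathbb T}\langle f,g'\rangle\,dt$ has the following property. Its integral over a smooth sphere in $C^1(\mathbb T,K)$ is the degree of the associated map $S^2\times\mathbb T\to K$ [PS, §4.4]. The $C^1$ case follows from the smooth case by approximation.

**(F4)** The groups $\pi_j(S^3)$ are finite for $j>3$ [Se].

For $N\ge2$, let
$$L_N=\{F\in C^1(S^N\times\mathbb T,K):F(-y,t)=\sigma F(y,t)\}.$$
This is a Banach–Lie group. Its Lie algebra $\mathfrak l_N$ consists of the $\mathfrak k$-valued $C^1$ maps with the same symmetry, normed by $\|f\|_\infty+\|df\|_\infty$. Fix $y_0\in S^N$ and put
$$\omega_N(f,g)=c\int_{\mathbb T}\langle f(y_0,t),\partial_tg(y_0,t)\rangle\,dt .$$

A smooth sphere $\varphi:S^2\to L_N$ defines a continuous map $\Phi:S^2\times S^N\times\mathbb T\to K$. By (F3), the integral of $\omega_N$ over $\varphi$ is the integer
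$$d(\varphi)=\deg\bigl(\Phi|_{S^2\times\{y_0\}\times\mathbb T}\bigr).$$

**Lemma 6.1.** *There is a smooth sphere $\varphi_N$ in the identity component of $L_N$ with $m_N:=d(\varphi_N)\ne0$.*

*Proof.* Let $\Omega$ be the group of based continuous maps $S^3\to K$ under pointwise multiplication. By induction on $N\ge0$, we construct a continuous $\Psi:S^N\to\Omega$ with $\Psi(-y)=\sigma\circ\Psi(y)$, all of whose values have the same nonzero degree.

For $N=0$, identify $S^3$ with $K$ and take the two values $\mathrm{id}$ and $\sigma$.

Given $\Psi$ on $S^N$, some pointwise power $\Psi^m$ with $m\ge1$ is homotopic to a constant. For $N=0$, this holds because the two values have the same degree. For $N\ge1$, the group $\pi_N(\Omega)=\pi_{N+3}(S^3)$ is finite, so the constant classes form a subgroup of finite index in $[S^N,\Omega]$.

The power $\Psi^m$ is still equivariant, and its values have nonzero degree. Extend it over the upper hemisphere of $S^{N+1}$, and then over the lower hemisphere by equivariance. This completes the induction.

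Compose with a degree-one map $S^2\times\mathbb T\to S^3$. This gives a continuous equivariant map $S^2\times S^N\times\mathbb T\to K$ of nonzero degree on $S^2\times\{y_0\}\times\mathbb T$. Approximate it uniformly by a smooth quaternion-valued map, average over the involution, and normalize. The result is a smooth sphere $\varphi$ in $L_N$ with $d(\varphi)\ne0$. A left translation moves it into the identity component without changing the integral of $\omega_N$. ∎

**Lemma 6.2.** *Let $M$ be a connected Banach–Lie group whose Lie algebra is topologically generated by $n$ elements. Let $\rho:M\to L_N$ be a Lie group homomorphism, where $N\ge2n$. Then $d(\rho\circ\psi)=0$ for every smooth sphere $\psi$ in $M$.*

*Proof.* Let $f_1,\dots,f_n\in\mathfrak l_N$ be the images of the generators. Let $b_1,\dots,b_{2n}$ be their $\mathbf j$- and $\mathbf k$-components. These are real functions on $S^N\times\mathbb T$, odd in $y$. Let $Z$ be their common zero set. Evaluation at any point of $Z$ maps $\rho(M)$ into the circle $\exp(\mathbb R\mathbf i)$.

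Let $\Phi$ be associated with $\rho\circ\psi$, and put
$$O=\{(y,t):\Phi(s,y,t)\notin\{\mathbf j,-\mathbf j\}\text{ for all }s\in S^2\}.$$
This set is open, contains $Z$, and is invariant under $y\mapsto-y$.

We claim that $O$ contains a loop whose projection to $\mathbb T$ has nonzero degree. We use the Lusternik–Schnirelmann cup-product argument. Put $X=\mathbb{RP}^N\times\mathbb T$, and let $w,\theta\in H^1(X;\mathbb F_2)$ be the generators from the two factors. Since $N\ge2n$, we have $w^{2n}\theta\ne0$.

Let $O'$ and $B_r$ be the images in $X$ of $O$ and $\{b_r\ne0\}$. These open sets cover $X$. The sign of $b_r$ trivializes the double cover over $B_r$, so $w$ lifts to $H^1(X,B_r;\mathbb F_2)$. If $\theta|_{O'}$ were zero, then $w^{2n}\theta$ would lift to
$$H^{2n+1}(X,\,B_1\cup\dots\cup B_{2n}\cup O';\,\mathbb F_2)=0,$$
which is impossible. Thus some loop in $O'$ has odd degree over $\mathbb T$. Its double lifts to a loop $\gamma$ in $O$ of degree $q\ne0$ over $\mathbb T$. This proves the claim.

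Since $S^N$ is simply connected, $\gamma$ is homotopic in $S^N\times\mathbb T$ to $q$ times the loop $\{y_0\}\times\mathbb T$. Therefore $(s,t)\mapsto\Phi(s,\gamma(t))$ has degree $q\,d(\rho\circ\psi)$. This map omits $\mathbf j$, so its degree is zero. ∎

**The algebra.** Let $\mathfrak l$ be the $c_0$-direct sum of the $\mathfrak l_N$, $N\ge2$. It is a separable closed Lie subalgebra of an associative Banach algebra, namely the corresponding sum of quaternion-valued $C^1$ algebras. By (F1), it has a simply connected group $L$. Put
$$a_N=\frac1{2^Nm_N},\qquad\omega=\sum_{N\ge2}a_N\omega_N,\qquad\mathfrak g=\mathbb R\oplus_\omega\mathfrak l,$$
with norm $\|(s,f)\|=|s|+\|f\|$.

The $\omega_N$ are uniformly bounded, so the series converges in norm. Let $p_N:L\to L_N$ integrate the projection. The integral of $\omega$ over a smooth sphere $\varphi$ in $L$ is then
$$\sum_Na_N\,d(p_N\circ\varphi).\tag{2}$$

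**$\mathfrak g$ is not enlargeable.** Lift $\varphi_N$ to the simply connected group of $\mathfrak l_N$, and map it to $L$ using the inclusion $\mathfrak l_N\subseteq\mathfrak l$. By (2), the resulting sphere has period $2^{-N}$. So $P_\omega$ is not discrete, and (F2) applies.

**The $n$-generated subalgebras are uniformly enlargeable.** Put
$$\Lambda_n=\sum_{2\le N<2n}a_N\mathbb Z .$$
This is a finitely generated subgroup of $\mathbb Q$, and hence discrete. Choose $r_n\in(0,\pi)$ with $\Lambda_n\cap(-2r_n,2r_n)=\{0\}$.

Let $\mathfrak h\subseteq\mathfrak g$ be closed and topologically generated by $n$ elements. The closure $\mathfrak m$ of its projection to $\mathfrak l$ is also topologically generated by $n$ elements. Let $M$ be its simply connected group.

By Lemma 6.2 and (2), all periods of $\omega|_{\mathfrak m}$ lie in $\Lambda_n$. By (F2), there is a central extension $\widehat M$ of $M$ by $\mathbb R/\Lambda_n$ with Lie algebra $\mathbb R\oplus_\omega\mathfrak m$. This algebra contains $\mathfrak h$. So $\mathfrak h$ is enlargeable by (F1), and its inclusion integrates to a homomorphism $H\to\widehat M$.

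Suppose $(s,f),(s',f')\in\mathfrak h$ have norm less than $r_n$ and the same image under $\exp_H$. Their exponentials then agree in $\widehat M$, and hence in every $L_N$. The exponential function of $K$ is injective on the open ball of radius $\pi$, so $f=f'$. It follows that $\exp_{\widehat M}(s-s',0)=1$, that is, $s-s'\in\Lambda_n$. By the choice of $r_n$, we get $s=s'$. ∎
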